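# $\widehat Z$ and Logarithmic Vertex Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-series $\widehat Z_\sigma$ of Gukov–Pei–Putrov–Vafa are expected to be virtual characters of logarithmic vertex algebras attached to 3-manifolds. Such algebras have been known for certain Seifert manifolds with at most four singular fibers. We construct one for every negative definite plumbed rational homology sphere other than a lens space, and for every simply-laced gauge group. It is simple, self-contragredient and strongly finitely generated. Up to normalization, each $\widehat Z_\sigma$ is a finite signed sum of characters of its irreducible modules. For $\mathrm{SU}(2)$, we show that the algebra determines the oriented 3-manifold, and that the signs cannot be avoided.

*Key words:* 3-manifold topology; quantum invariant; surface singularity; logarithmic vertex algebra

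## 1 Introduction

Many $q$-series in low-dimensional topology turn out to be characters. For the series $\widehat Z_\sigma(Y;q)$ of a 3-manifold $Y$ [GPPV], the 3d-3d correspondence predicts that the underlying algebra is a logarithmic vertex operator algebra (VOA), one with modules on which $L_0$ is not diagonalizable [CCFGH]. In the formulation of [CC+], powers of $q$ and of the Dedekind function $\eta$ are ignored, and integral combinations of characters are allowed. Gukov, Katzarkov and Svoboda [GKS] approached $\widehat Z_\sigma$ through the theory of surface singularities, and named the construction of new logarithmic vertex algebras as a hoped-for application.

Our goal is to carry out this construction in the generality of [GKS]. Throughout, $Y$ is a negative definite plumbed rational homology sphere, or equivalently a rational homology sphere link of a normal surface singularity. We exclude lens spaces and $S^3$, whose invariants are finite sums of monomials. The gauge group $G$ is simple, simply connected and simply-laced, with Weyl group $W$ and positive roots $\Phi_+$.

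The problem needs finiteness conditions to have content. Indeed, after division by $\eta$, any integral $q$-series is an infinite signed sum of Heisenberg characters. We therefore ask for finitely many irreducible modules over a simple, strongly finitely generated algebra.

### 1.1 Main results

Suppose that the minimal plumbing graph of $Y$ has $m$ leaves and $n$ nodes, and put
$$r=(m+n)\operatorname{rank}G,\qquad N=(m-2)\,|\Phi_+|\ge 1 .$$
For $G=\mathrm{SU}(2)$, the number $N$ is the number of equations in a splice-type system on this graph. We write $\operatorname{ch}X=\operatorname{tr}_X q^{L_0-c/24}$.

**Theorem 1.1.** *There is a vertex operator algebra $V(Y)$, depending up to isomorphism only on $G$ and the oriented manifold $Y$, with the following properties.*

*(a) It is simple, of CFT type, self-contragredient and strongly finitely generated. Its central charge is $r+6|\Phi_+|$.*

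*(b) For every label $\sigma$, there are irreducible ordinary $V(Y)$-modules $X_1,\dots,X_t$, with $t\le 4|W|^n$, and signs $\varepsilon_i=\pm1$ such that*
$$\widehat Z_\sigma(Y;q)=\frac{q^{\kappa}\,\eta(q)^{r}}{|W|^{n}}\sum_{i=1}^t\varepsilon_i\operatorname{ch}X_i .$$

*(c) Each $X_i$ is a submodule of a generalized $V(Y)$-module on which $L_0$ has Jordan blocks of size $N+1$.*

The factors $q^\kappa$ and $|W|^{-n}$ are those already present in the definition (2.1) of $\widehat Z_\sigma$. For example, take $G=\mathrm{SU}(2)$ and $Y=\Sigma(2,3,5,7,11)$. The algebra has central charge $12$ and modules with Jordan blocks of size $4$.

By [GKS], the normalized sum of the series $\widehat Z_\sigma$ sees only the universal abelian cover of $Y$. The algebra sees $Y$ itself.

**Theorem 1.2.** *Let $G=\mathrm{SU}(2)$. The vertex operator algebras $V(Y_1)$ and $V(Y_2)$ are isomorphic if and only if $Y_1$ and $Y_2$ are homeomorphic as oriented manifolds.*

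The prediction is often abbreviated to $\widehat Z_\sigma=\chi_\sigma$, with a single character on the right. In that form it fails for every choice of algebra.

**Proposition 1.3.** *Let $G=\mathrm{SU}(2)$, and let $Y$ be a Seifert integral homology sphere with at least three singular fibers. For all real $a$ and $b$, the series $q^a\eta(q)^b\,\widehat Z(Y;q)$ has coefficients of both signs.*

### 1.2 Vertex algebras for plumbed manifolds

The relation between Brieskorn spheres and singlet algebras was found in [CCFGH]. In [CC+], it was extended to simply-laced groups for Seifert manifolds with three singular fibers, in general after summing over several labels $\sigma$. That paper also treats homology spheres with four singular fibers for $\mathrm{SU}(2)$, using generalized characters. Sugimoto [Su1, Su2] proposed a nested Feigin–Tipunin construction for general graphs. He realized it in abstract abelian categories, while the vertex algebras remained conjectural. Vertex algebras for some manifolds with the opposite orientation appear in [CCKPS].

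We use free fields instead of screening operators. The series $\widehat Z_\sigma$ is the constant term of a lattice theta function multiplied by powers of Weyl denominators. The theta function comes from a lattice VOA. A $\beta\gamma$ system together with a pair of symplectic fermions produces one factor of an inverse Weyl denominator, because their oscillators cancel in a supertrace. Taking the constant term amounts to passing to a torus orbifold.

The cancellation is the familiar mechanism of the Witten index [Wi]. Similar free-field constructions occur for boundary algebras of 3d gauge theories [CG, AFM]. The irreducibility argument is that of Dong and Mason [DM], and our proof of finite generation builds on Creutzig and Linshaw [CL].

Theorem 1.1 is an existence theorem, and we do not claim that $V(Y)$ is the algebra selected by physics. For Brieskorn spheres it is not the singlet algebra. Unlike the triplet algebra, the larger algebra of which it is an orbifold is not $C_2$-cofinite. We do not address non-plumbed manifolds or a categorification with cobordism maps.

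## 2 Plumbed manifolds

In this section, we put the definition of $\widehat Z_\sigma$ in the form needed later.

Let $\Gamma$ be the minimal good resolution graph of $Y$. It is a tree with negative definite plumbing matrix $M$ of size $s$, and it has no vertex of degree at most two with framing $-1$. By Neumann's theorem [Ne], $\Gamma$ and the oriented manifold $Y$ determine each other.

Write $\delta_v$ for the degree of a vertex $v$. Leaves have $\delta_v=1$ and nodes have $\delta_v\ge3$. Let $I$ be the set of leaves and nodes, and put $d_v=|\delta_v-2|$. Since $\Gamma$ is a tree,
$$\sum_v(2-\delta_v)=2,\qquad \sum_{v\text{ node}}d_v=m-2 .$$

### 2.1 Lattices and labels

Let $Q$ be the root lattice of $G$, with roots of norm $2$, and let $\rho$ be the Weyl vector. On $Q^s\otimes\mathbb Q$ we have the positive definite form
$$\langle x,y\rangle=-\sum_{u,v}(M^{-1})_{uv}\,(x_u,y_v).$$
Put $\varrho=((\delta_v-2)\rho)_v$. The labels are the classes
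$$\sigma\in(Q^s+\varrho)/MQ^s .$$
For $\mathrm{SU}(2)$, they are the spin$^c$ structures on $Y$ [GM].

Let $\Lambda=Q^I\subset Q^s$ consist of the vectors that vanish at all vertices of degree two. Define
$$K=\Lambda\cap MQ^s,\qquad \Lambda_\sigma=(\Lambda+\varrho)\cap\sigma .$$

**Lemma 2.1.** *The lattice $K$ is even and positive definite of rank $r$. Each $\Lambda_\sigma$ is a coset of $K$ in the dual lattice $K^*$.*

*Proof.* The index of $K$ in $\Lambda$ is finite, so its rank is $r$. Let $\lambda=My\in K$ and $x\in\Lambda+\varrho$. Then
$$\langle\lambda,\lambda\rangle=-\sum_{u,v} M_{uv}(y_u,y_v)\in2\mathbb Z,\qquad \langle\lambda,x\rangle=-\sum_v(y_v,x_v)\in\mathbb Z .$$

It remains to show that $\Lambda_\sigma$ is nonempty. Choose a root of the tree. In $\mathbb Z^s/M\mathbb Z^s$, the relation at a non-root vertex expresses the class of its parent through its own class and those of its children. By induction, the leaves generate this group. Hence $\Lambda\to Q^s/MQ^s$ is onto. ∎

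### 2.2 The $q$-series invariants

Consider the rational function
$$F(z)=\prod_{v\in I}\ \prod_{\alpha\in\Phi_+}\big(z_v^{-\alpha/2}-z_v^{\alpha/2}\big)^{2-\delta_v}.$$
An element $w=(w_v)\in W^n$ chooses a Weyl chamber at each node. It determines an expansion
$$F_w(z)=\sum_{x\in\Lambda+\varrho}c_w(x)z^x$$
by the rule
$$\frac1{t^{-1/2}-t^{1/2}}=\pm\, t^{\pm1/2}\sum_{j\ge0}t^{\pm j},\qquad t=z_v^\alpha .$$
Here we take the upper signs if $\alpha\in w_v\Phi_+$, and the lower signs otherwise.

The principal value integral defining $\widehat Z_\sigma$ in [GPPV, Pa] averages these expansions:
$$\widehat Z_\sigma(q)=\frac{q^\kappa}{|W|^n}\sum_{w\in W^n}\ \sum_{x\in\Lambda_\sigma}c_w(x)\,q^{\langle x,x\rangle/2},\qquad \kappa=-\frac{(\rho,\rho)}2\,(3s+\operatorname{Tr}M).\tag{2.1}$$
For $\mathrm{SU}(2)$, the substitution $x_v=l_v\rho$ gives the normalization of [GKS].

## 3 $\widehat Z$ and free fields

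We now construct $V(Y)$ and compute the characters. For vertex algebras and lattice VOAs we refer to [LL], and for twisted modules to [Li2].

### 3.1 Free fields

By a *pair* we mean one of the following four vertex superalgebras. Each is generated by two fields $\phi^\pm(z)=\sum_i\phi^\pm_iz^{-i-h}$.

| pair | parity of $\phi^\pm$ | weight $h$ | central charge |
|---|---|---|---|
| $\beta\gamma$ system | even | $1/2$ | $-1$ |
| symplectic fermions | odd | $1$ | $-2$ |
| $bc$ system | odd | $1/2$ | $1$ |
| two free bosons | even | $1$ | $2$ |

Modes with the same superscript supercommute. The superbracket $[\phi^-_i,\phi^+_j]$ is $\delta_{i+j,0}$ if $h=1/2$, and $i\,\delta_{i+j,0}$ if $h=1$. We give $\phi^\pm$ charge $\pm1$, and we call creation modes *oscillators*.

A pair with $h=1/2$ has Ramond modules $R^\pm$, on which the modes are indexed by $\mathbb Z$. The module $R^\pm$ is the Fock space on a vector $\Omega$ killed by all positive modes and by $\phi_0^\mp$. The conformal weight of $\Omega$ is $-1/8$ for $\beta\gamma$ and $1/8$ for $bc$. We fix the gradings as follows.

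- In $R^+_{\beta\gamma}$, the vector $\Omega$ is even of charge $1/2$.
- In $R^-_{\beta\gamma}$, it is odd of charge $-1/2$.
- In $R^+_{bc}$, it is even of charge $-1/2$.

Write $\operatorname{sch}$ for the supertrace of $t^{\text{charge}}q^{L_0-c/24}$, and let
$$P(t)=q^{1/12}\prod_{j\ge1}(1-tq^j)(1-t^{-1}q^j).$$
Counting monomials shows that the vacuum modules of the symplectic fermions and of the free bosons have supercharacters $P(t)$ and $P(t)^{-1}$, respectively. Likewise,
$$\operatorname{sch}R^\pm_{\beta\gamma}=\pm\, t^{\pm1/2}\sum_{j\ge0}t^{\pm j}\cdot P(t)^{-1},\qquad \operatorname{sch}R^+_{bc}=(t^{-1/2}-t^{1/2})\,P(t).\tag{3.1}$$

### 3.2 The algebra $V(Y)$

For a node $v$, let $\mathcal E_v$ be the tensor product of a $\beta\gamma$ system and a pair of symplectic fermions. For a leaf $v$, let $\mathcal E_v$ be the tensor product of a $bc$ system and two free bosons. Put
$$\mathcal F=\bigotimes_{v\in I}\ \bigotimes_{\alpha\in\Phi_+}\mathcal E_v^{\otimes d_v}.$$
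We grade $\mathcal F=\bigoplus_{y\in\Lambda}\mathcal F_y$ by giving the fields $\phi^\pm$ in a factor indexed by $(v,\alpha)$ the charge $\pm\alpha$, placed at the vertex $v$.

Let $V_K=\bigoplus_{\lambda\in K}\pi_\lambda$ be the lattice VOA with its standard conformal vector. Here $\pi_\lambda$ is the rank $r$ Heisenberg Fock space with lowest vector $e^\lambda$. Set
$$U=V_K\otimes\mathcal F .$$

The superalgebra $U$ is graded by $\Lambda\oplus\mathbb Z_2\oplus\mathbb Z_2$. A monomial in $\pi_\lambda\otimes\mathcal F_y$ has *degree* $(y-\lambda,p,p')$. Here $p$ is its parity, and $p'$ counts modulo two its oscillators from pairs with $h=1/2$.

**Definition 3.1.** The algebra $V(Y)$ is the degree zero part of $U$.

It contains the conformal vector and is purely even. Its weights are nonnegative integers, its weight spaces are finite-dimensional, and its weight zero space is spanned by the vacuum. Thus it is a VOA of CFT type, with central charge
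$$r+3m|\Phi_+|-3(m-2)|\Phi_+|=r+6|\Phi_+| .$$
It is built from $\Gamma$ and $G$ alone, so it is an invariant of $Y$.

Next we define the modules. For $w\in W^n$, let $\mathcal R_w$ be the tensor product of the following modules over the pairs in $\mathcal F$:

- the vacuum module for each pair with $h=1$;
- $R^+_{bc}$ for each $bc$ system;
- for a $\beta\gamma$ system indexed by $(v,\alpha)$, the module $R^+_{\beta\gamma}$ if $\alpha\in w_v\Phi_+$, and $R^-_{\beta\gamma}$ otherwise.

The charges of $\mathcal R_w$ lie in $\Lambda+\varrho$. By Lemma 2.1, the space $V_{\Lambda_\sigma}=\bigoplus_{x\in\Lambda_\sigma}\pi_x$ is an irreducible $V_K$-module. Hence
$$X_{\sigma,w}=V_{\Lambda_\sigma}\otimes\mathcal R_w$$
is a $U$-module twisted by the automorphism $(-1)^{p'}$. We grade it by the same rule as $U$, and denote its components by $X_{\sigma,w}^{y,p,p'}$. They are untwisted $V(Y)$-modules.

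**Proposition 3.2.** *The VOA $V(Y)$ is simple and self-contragredient. Each nonzero $X_{\sigma,w}^{y,p,p'}$ is an irreducible ordinary $V(Y)$-module.*

*Proof.* Write $X=X_{\sigma,w}$. Annihilation modes of the pairs take any nonzero vector of $X$ to a nonzero vector of $V_{\Lambda_\sigma}\otimes\Omega$, where $\Omega$ is the product of the generating vectors. Such a vector generates $X$ under $V_K$ and the oscillators. Thus $X$ is irreducible over $U$.

Let $\xi\in X$ be nonzero and homogeneous. By weak associativity for twisted modules [Li2], each $a_{(i)}b_{(j)}\xi$ is a finite linear combination of vectors $(a_{(k)}b)_{(l)}\xi$. So the span of all the vectors $a_{(i)}\xi$ is a submodule, and
$$X=\operatorname{span}\{a_{(i)}\xi : a\in U,\ i\in\tfrac12\mathbb Z\}.\tag{3.2}$$
Comparing degrees, we see that the component containing $\xi$ is spanned by the vectors $a_{(i)}\xi$ with $a\in V(Y)$. It is therefore irreducible. The same argument with $X=U$ shows that $V(Y)$ is simple.

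The operator $L_0$ is diagonalizable and bounded below on $\mathcal R_w$. A bound on its eigenvalue leaves finitely many monomials in the nonzero modes and the fermionic zero modes. The bosonic zero-mode oscillators at a node $v$ have charges in $w_v\Phi_+$, which lies in an open half-space. So the subspace of $\mathcal R_w$ of given charge and bounded weight is finite-dimensional. Now
$$\bigoplus_{p,p'}X^{y,p,p'}_{\sigma,w}=\bigoplus_{x\in\Lambda_\sigma}\pi_x\otimes(\mathcal R_w)_{x+y},\tag{3.3}$$
and $\pi_x$ has lowest weight $\langle x,x\rangle/2$. By positive definiteness, only finitely many $x$ contribute below a given weight. Hence the modules are ordinary.

Finally, the weight one space of $U$ is spanned by the weight one space of $V_K$, the generators with $h=1$, and products of two generators with $h=1/2$. All of these are killed by $L_1$. For the products, this follows from $[L_1,\phi^\pm_{-1/2}]=0$. By [Li1], a simple VOA of CFT type whose weight one space is killed by $L_1$ is self-contragredient. ∎

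### 3.3 Characters

**Theorem 3.3.** *For every $\sigma$, every $w\in W^n$ and every $y\in\Lambda$,*
$$\sum_{p,p'\in\mathbb Z_2}(-1)^p\operatorname{ch}X^{y,p,p'}_{\sigma,w}=\eta(q)^{-r}\sum_{x\in\Lambda_\sigma}c_w(x+y)\,q^{\langle x,x\rangle/2}.$$
*In particular,*
$$\widehat Z_\sigma(q)=\frac{q^\kappa\,\eta(q)^r}{|W|^n}\sum_{w\in W^n}\ \sum_{p,p'\in\mathbb Z_2}(-1)^p\operatorname{ch}X^{0,p,p'}_{\sigma,w}.\tag{3.4}$$

*Proof.* By (3.1), the factors $P(t)^{\pm1}$ cancel within each copy of $\mathcal E_v$. A leaf factor contributes $t^{-1/2}-t^{1/2}$, with $t=z_v^\alpha$. A node factor contributes the expansion of $(t^{-1/2}-t^{1/2})^{-1}$ prescribed by $w_v$. Therefore the supercharacter of $\mathcal R_w$ is $F_w(z)$. In other words, the supertrace of $q^{L_0-c/24}$ on $(\mathcal R_w)_x$ is the integer $c_w(x)$.

The first formula now follows from (3.3) and $\operatorname{ch}\pi_x=q^{\langle x,x\rangle/2}\eta^{-r}$. The second follows from (2.1). ∎

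Together with Proposition 3.2, this proves Theorem 1.1(b).

**Remark 3.4.** In [CC+], the integrand of $\widehat Z_\sigma$ is matched with the triplet algebra and its constant term with the singlet algebra. Here these roles are played by $U$ and $V(Y)$. A Wilson line at a leaf or a node multiplies $F$ by a character of $G$. The components with $y\ne0$ therefore express these invariants, too, as finite combinations of irreducible characters.

## 4 Structure of $V(Y)$

In this section, we complete the proof of Theorem 1.1 and then recover $Y$ from $V=V(Y)$.

### 4.1 Logarithmic modules

*Proof of Theorem 1.1(c).* The zero modes of a pair of symplectic fermions act trivially on its vacuum module. Letting them act freely gives a larger module, the tensor product of the vacuum module with the exterior algebra on $\phi_0^+$ and $\phi_0^-$. On this module, the nilpotent part of $L_0$ is $\pm\phi_0^-\phi_0^+$ [Ka].

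Make this replacement for all $N$ pairs of symplectic fermions in $X_{\sigma,w}$, and call the result $\widetilde X$. It is graded as before. The nilpotent part $\mathsf n$ of $L_0$ is a sum of $N$ commuting operators of square zero. Thus $\mathsf n^{N+1}=0$, and $\mathsf n^N$ is $\pm N!$ times the product of all $2N$ zero modes.

The image of $\mathsf n^N$ is a submodule isomorphic to $X_{\sigma,w}$. Since $\mathsf n$ preserves degrees,
$$\mathsf n^N\widetilde X^{0,p,p'}\cong X^{0,p,p'}_{\sigma,w}.$$
Whenever this is nonzero, $L_0$ has Jordan blocks of size $N+1$ on $\widetilde X^{0,p,p'}$. ∎

### 4.2 Strong finite generation

Let $\mathcal V$ be a VOA of CFT type, and let $\mathcal V_+$ be its part of positive weight. Let $C(\mathcal V)$ be the span of the vectors $L_{-1}a$ and $a_{(-i)}b$, with $a,b\in\mathcal V_+$ and $i\ge1$. For a module $X$, let $C_1(X)$ be the span of the vectors $a_{(-1)}\xi$, with $a\in\mathcal V_+$ and $\xi\in X$. The module is *$C_1$-cofinite* if $X/C_1(X)$ is finite-dimensional.

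We use three published results.

1. $\mathcal V$ is strongly finitely generated if and only if $\mathcal V/C(\mathcal V)$ is finite-dimensional [KL].
2. The invariants of a reductive group of automorphisms of a Heisenberg, free fermion, $\beta\gamma$ or symplectic fermion algebra are strongly finitely generated [CL].
3. If two $\mathbb N$-graded modules are $C_1$-cofinite, then so is any $\mathbb N$-graded target of a surjective intertwining operator from them [Mi, Key Theorem].

**Lemma 4.1.** *Let $E=\bigoplus_{k\in\mathbb Z}E[k]$ be a pair, graded by charge. Then $E[k]$ is a $C_1$-cofinite $E[0]$-module for every $k\neq0$.*

*Proof.* Let $b=\phi^+_{(-i-1)}\phi^-_{(-j-1)}\mathbf 1$, with $i,j\ge0$. The operator $b_{(-1)}$ is $\phi^+_{(-i-1)}\phi^-_{(-j-1)}$ plus normally ordered terms that contain an annihilation mode. This gives the following reduction rule.

$(*)$ Modulo $C_1$, a monomial containing both $\phi^+$ and $\phi^-$ is a combination of monomials with fewer oscillators.

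Hence $E[1]/C_1(E[1])$ is spanned by the vectors $a_k=\phi^+_{(-k-1)}\mathbf 1$ with $k\ge0$. Put $e=2h\in\{1,2\}$ and $b_i=\phi^+_{(-i-1)}\phi^-_{(-1)}\mathbf 1$. Wick's formula gives
$$(b_i)_{(-1)}a_k=\phi^+_{(-i-1)}\phi^-_{(-1)}\phi^+_{(-k-1)}\mathbf 1+(k+1)^{e-1}\binom{i+k+e}{i}a_{i+k+e}.$$

Compare the cases $(i,k)=(0,l)$ and $(i,k)=(l,0)$, for $l\ge1$. The cubic terms agree up to sign. The coefficients of $a_{l+e}$ are the distinct positive numbers $(l+1)^{e-1}$ and $\binom{l+e}{l}$. Thus $a_{l+e}\in C_1(E[1])$, and $E[1]$ is $C_1$-cofinite.

The vertex operators of $E$ restrict to an intertwining operator from $E[1]\times E[k]$ to $E[k+1]$. It is surjective, by the argument for (3.2) applied to $E$. Result 3 now gives the claim for all $k>0$. For $k<0$, exchange the two fields. ∎

**Proposition 4.2.** *The VOA $V(Y)$ is strongly finitely generated.*

*Proof.* List the pairs in $\mathcal F$ as $E_j$, $j\in J$. For $\nu\in\mathbb Z^J$, let $\lambda(\nu)\in\Lambda$ be the charge of $\bigotimes_jE_j[\nu_j]$. The number of oscillators in a monomial of $E_j[\nu_j]$ is congruent to $\nu_j$ modulo two. Hence
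$$V=\bigoplus_{\nu\in D}V^\nu,\qquad V^\nu=\pi_{\lambda(\nu)}\otimes\bigotimes_jE_j[\nu_j].\tag{4.1}$$
Here $D\subset\mathbb Z^J$ is the finite index sublattice defined by $\lambda(\nu)\in K$ and by the two parity conditions.

By result 2, $V^0$ is strongly finitely generated. By Lemma 4.1, each $V^\nu$ is a $C_1$-cofinite $V^0$-module, because Fock spaces are $C_1$-cofinite and this property passes to tensor products. So each $V^\nu$ has finite-dimensional image in $V/C(V)$. It remains to show that this image is zero for all but finitely many $\nu$.

Choose an orthogonal basis of $\Lambda\otimes\mathbb Q$. Prescribing the weak signs of all $\nu_j$ and of all coordinates of $\lambda(\nu)$ covers $\mathbb R^J$ by finitely many rational polyhedral cones. By Gordan's lemma, the points of $D$ in each cone form a finitely generated monoid. Thus all but finitely many $\nu\in D$ can be written as $\nu=\nu'+\nu''$, where $\nu',\nu''\in D$ are nonzero and
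$$\nu'_j\nu''_j\ge0\ \text{ for all }j,\qquad l:=\langle\lambda(\nu'),\lambda(\nu'')\rangle\ge0 .$$

Fix such a $\nu$. Monomials containing a Heisenberg oscillator of $\pi_{\lambda(\nu)}$ lie in $C(V)$. By $(*)$, it is then enough to consider vectors $e^{\lambda(\nu)}\otimes u$, where the monomial $u$ involves at most one of the two fields of each pair.

Split the oscillators of $u$ into monomials $u'$ and $u''$ with charges $\nu'$ and $\nu''$. There are no contractions between them, so
$$Y\big(e^{\lambda(\nu')}\otimes u',z\big)\big(e^{\lambda(\nu'')}\otimes u''\big)=\pm z^{l}\big(e^{\lambda(\nu)}\otimes u+O(z)\big),$$
where $Y(\cdot,z)$ denotes the vertex operator. Thus $e^{\lambda(\nu)}\otimes u$ is, up to sign, the $(-l-1)$-st product of two elements of $V_+$. It lies in $C(V)$, and result 1 finishes the proof. ∎

This completes the proof of Theorem 1.1.

### 4.3 Reconstruction of the manifold

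Now let $G=\mathrm{SU}(2)$, and identify $\Lambda$ with $\mathbb Z^I$ using the positive root. Let $S$ be the Schur complement of $-M$ obtained by eliminating the vertices of degree two. It is positive definite, and the Gram matrix of $\langle\cdot,\cdot\rangle$ on $\Lambda$ is $2S^{-1}$.

**Lemma 4.3.** *The off-diagonal entries of $S$ are nonpositive, and $S$ determines $\Gamma$.*

*Proof.* Suppose that $u,v\in I$ are joined by a string of vertices of degree two. Let its framings, read from $v$, be $-e_1,\dots,-e_l$. Minimality gives $e_i\ge2$. Write the Hirzebruch–Jung continued fraction $[e_1,\dots,e_l]$ in lowest terms as $D_{vu}/\omega_{vu}$. For an empty string, put $(D_{vu},\omega_{vu})=(1,0)$.

Then $0\le\omega_{vu}<D_{vu}$, and these two numbers determine the string. Eliminating the strings gives
$$S_{uv}=-\frac1{D_{vu}},\qquad S_{vv}=-M_{vv}-\sum_u\frac{\omega_{vu}}{D_{vu}},$$
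while the other off-diagonal entries vanish.

So $S$ determines the tree on $I$ and all the numbers $D_{vu}$. If all strings at $v$ but one are known, then $S_{vv}$ modulo $1$ determines the last one. Starting at the leaves, we recover all strings, and then the framings $M_{vv}$. ∎

*Proof of Theorem 1.2.* By Lemma 4.3, it suffices to recover $S$, up to reordering $I$, from $V$. We do this by studying the lowest conformal weight as a function of the charges.

*The Cartan subalgebra.* If $\lambda(\nu)\neq0$, then every vector of $V^\nu$ has weight greater than one. Hence the weight one Lie algebra is
$$V_1=\mathbb C^{I}\oplus\bigoplus_{v\in I}\mathfrak{gl}(d_v).$$
It is spanned by the Heisenberg currents of $V_K$ and the charge zero bilinears in the fields with $h=1/2$.

A Cartan subalgebra $\mathfrak a$ has a basis consisting of two kinds of currents:

- $k_v$, for $v\in I$, whose zero mode acts on $\pi_\lambda$ by $\lambda_v$;
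- $n_{v,j}$, for $1\le j\le d_v$, which measure the charges of the pairs with $h=1/2$ at $v$.

Define a form on $\mathfrak a$ by $a_{(1)}b=(a|b)\mathbf 1$. Then $(k_u|k_v)=S_{uv}/2$. The currents $n_{v,j}$ are orthogonal to one another and to all $k_u$. They have norm $1$ at leaves and $-1$ at nodes. Put
$$f_v=k_v-\sum_jn_{v,j},\qquad\text{so that}\qquad (f_u|f_v)=\begin{cases}S_{uv}/2,&u\ne v,\\ S_{vv}/2+2-\delta_v,&u=v.\end{cases}\tag{4.2}$$
On $V$, the current $f_v$ measures the total charge of the pairs with $h=1$ at $v$.

The $\mathfrak a$-weights of $V$ form a lattice spanning $\mathfrak a^*$. For such a weight $x$, let $H(x)$ be the lowest conformal weight in its weight space. Cartan subalgebras of $V_1$ are conjugate by products of automorphisms $\exp(a_{(0)})$ of $V$, with $a\in V_1$. So $\mathfrak a$, its form and the function $H$ are invariants of $V$.

*The function $H$.* In the order of the table in Section 3.1, the charge $k$ subspaces of the four pairs have lowest weights
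$$|k|/2,\qquad |k|(|k|+1)/2,\qquad k^2/2,\qquad |k| .$$
If a total charge $f$ is distributed among $d$ pairs of symplectic fermions, the lowest weight is $f^2/(2d)+|f|/2+O(1)$. The parity conditions in (4.1) do not depend on this distribution.

Regard the elements of $\mathfrak a$ as linear functions of $x$, and write $(x|x)$ for the dual form. We obtain $H=H_2+H_1+O(1)$, where
$$H_2=\frac{(x|x)}2+\sum_{v\text{ node}}\Big(\frac{f_v^2}{2d_v}+\sum_j\frac{n_{v,j}^2}2\Big),\qquad
H_1=\sum_{v\text{ leaf}}|f_v|+\sum_{v\text{ node}}\Big(\frac{|f_v|}2+\sum_j\frac{|n_{v,j}|}2\Big).$$
Both $H_2$ and $H_1$ are determined by the growth of $H$ along rays.

*Recovering $S$.* We have $H_1=\sum_{g\in B}|g|$, where $B$ consists of $f_v$ for the leaves, and of $f_v/2$ and $n_{v,j}/2$ for the nodes. These functions are linearly independent. The hyperplanes $g=0$ form the locus where $H_1$ is not differentiable, and the differential of $H_1$ jumps by $2g$ across $g=0$. Hence $H_1$ determines the elements of $B$ up to sign.

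There is a unique expression
$$H_2-\tfrac12(x|x)=\sum_{g\in B}\mu_g\,g^2 .$$
Its coefficients identify the three kinds of elements of $B$.

- The elements with $\mu_g=0$ are the $f_v$ at the leaves.
- The elements with $\mu_g=2$ and $(g|g)=-1/4$ are the $n_{v,j}/2$. Indeed, an element $f_v/2$ with $\mu_g=2$ has $d_v=1$, and its norm is then $(S_{vv}-2)/8>-1/4$.
- The remaining elements are the $f_v/2$ at the nodes, and $\mu_g=2/d_v$ gives their degrees.

We now know every $\delta_v$, and every $f_v$ up to sign. By (4.2), this gives the diagonal of $S$ and the absolute values of its other entries. Those entries are nonpositive, so $S$ is determined. ∎

## 5 Seifert manifolds

Finally, let $G=\mathrm{SU}(2)$ and $Y=\Sigma(a_1,\dots,a_k)$, where $k\ge3$ and the $a_i\ge2$ are pairwise coprime. There is one node and one label. The two chambers are exchanged by $x\mapsto-x$, so they contribute equally to (3.4). Hence $q^{-\kappa}\eta^{-k-1}\widehat Z$ is a signed sum of at most four irreducible characters of a VOA with central charge $k+7$. We now show that signs must occur.

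*Proof of Proposition 1.3.* Since $q^a\eta(q)^b>0$ for $0<q<1$, it suffices to show that $\widehat Z$ changes sign on this interval.

Put $A=\prod_i a_i$, $A_i=A/a_i$ and $l_0=(k-2)A-\sum_iA_i$. Consider
$$f(t)=t^{l_0}\,\frac{\prod_i(1-t^{2A_i})}{(1-t^{2A})^{k-2}}=\sum_{l\ge l_0}c_lt^l .$$
We have $f(t^{-1})=f(t)$. So by the reduction theorem of [GKS], $\widehat Z$ is a power of $q$ times
$$Z(q)=\sum_{l\ge l_0}c_l\,q^{l^2/4A}.$$

The integer $l_0$ is positive except for $\Sigma(2,3,5)$. In that case $l_0=-1$, and the next exponent of $t$ is $11$. In all cases the lowest term of $Z$ has coefficient $c_{l_0}=1$, so $Z(q)>0$ for small $q$.

Next put $q=e^{-\hbar}$ and $x=\sqrt\hbar\,(1+iy)$. Termwise Gaussian integration, justified by absolute convergence, gives
$$Z(e^{-\hbar})=\sqrt{A/\pi}\int_{\mathbb R}e^{A(1+iy)^2}f(e^{-x})\,dy .$$
On a fixed small disc about $x=0$, we have $f(e^{-x})=4Ax^2+O(|x|^4)$. On the rest of the line of integration, $f(e^{-x})=O(\hbar^{-(k-2)/2})$ and $|y|$ is at least a constant times $\hbar^{-1/2}$. That part of the integral is exponentially small. Since
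$$\sqrt{A/\pi}\int_{\mathbb R}e^{A(1+iy)^2}(1+iy)^2\,dy=-\frac1{2A},$$
we get $Z(e^{-\hbar})=-2\hbar+O(\hbar^2)$. This is negative for small $\hbar>0$. ∎

**Example 5.1.** The graph of $\Sigma(2,3,7)$ has a node with framing $-1$ and leaves with framings $-2$, $-3$, $-7$. Thus $r=4$ and $\kappa=1/4$, and $V(Y)$ has central charge $10$. For either chamber $w$, Theorem 3.3 reads
$$q^{1/4}\eta(q)^4\sum_{p,p'}(-1)^p\operatorname{ch}X^{0,p,p'}_{\sigma,w}=q^{1/2}\big(1-q-q^5+q^{10}-q^{11}+q^{18}+\cdots\big)=\widehat Z(q).$$

The same series is a virtual character of the $(1,42)$ singlet algebra [CCFGH]. For a Brieskorn sphere, the singlet algebra depends only on the product $a_1a_2a_3$, whereas $V(Y)$ determines the three factors.

**Question 5.2.** Can the singlet algebra of a Brieskorn sphere be obtained from $V(Y)$ by a reduction that also makes sense for general plumbing graphs?
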